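\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\e}{\varepsilon}

\newtheorem{thm}{THEOREM}[section]
\newtheorem{lem}[thm]{LEMMA}
\newtheorem{prop}[thm]{PROPOSITION}
\newtheorem{cor}[thm]{COROLLARY}
\newtheorem{remark}[thm]{REMARK}
\newtheorem{hyp}{Assumption}

\title[The Fredholm backstepping transformation is an exponential]
{The Fredholm backstepping transformation is an exponential: a short proof
of rapid stabilization for critical operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

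\begin{document}

\begin{abstract}
Gagnon, Hayat, Xiang and Zhang proved that a skew-adjoint system of order
$\alpha>1$ can be mapped, by a feedback and an isomorphism $T$, onto the same
system with an arbitrary damping $\lambda$. We give a short proof of their
theorem, with the full range of spaces. We write down a bounded operator $L$
that annihilates the control vector and whose commutator with the spatial
operator is the identity up to a rank-one term. Then $T=e^{\lambda L}$ is the
required transformation, and its inverse is $e^{-\lambda L}$. The proof
contains one elementary estimate and needs no Riesz basis, Fredholm
alternative, observability inequality or Cauchy inversion formula. It covers
the linearized capillary-gravity water waves, for which $\alpha=3/2$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The Fredholm backstepping method goes back to the work of Coron and L\"u
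\cite{CL14,CL15}. Given a control system $\partial_tu=Au+Bw$ and a rate
$\lambda>0$, it asks for a feedback $w=Ku$ and an isomorphism $T$ such that
$v=Tu$ turns the closed-loop system
\begin{equation}\label{closed}
\partial_tu=Au+BKu
\end{equation}
into the damped system
\begin{equation}\label{target}
\partial_tv=Av-\lambda v .
\end{equation}
With the normalization of \cite{Coron15,CGM}, the equations to be solved are
\begin{equation}\label{opeq}
T(A+BK)=(A-\lambda I)T,\qquad TB=B .
\end{equation}
Gagnon, Hayat, Xiang and Zhang \cite{GHXZ} solved them for skew-adjoint
operators whose eigenvalues grow like $n^\alpha$ with $\alpha>1$. Earlier
arguments needed $\alpha>3/2$. In \cite{GHXZ} and in the later proofs
\cite{HL,GHMXZ}, one first expresses $T$ in terms of the unknown $K$. The main
work is then to solve $TB=B$ for $K$ and to show that the resulting $T$ is
invertible. We give a construction in which neither task arises.

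\subsection{The commutator method}
Suppose that a bounded operator $L$ and a linear form $\sigma$ satisfy
\begin{equation}\label{idea}
AL-LA=I-B\sigma,\qquad LB=0 .
\end{equation}
Then $e^{\tau L}B=B$, and the derivative of $e^{-\tau L}Ae^{\tau L}$ with
respect to $\tau$ is $I-B\sigma e^{\tau L}$. Integrating from $0$ to $\lambda$
gives \eqref{opeq} with
\begin{equation}\label{TK}
T=e^{\lambda L},\qquad K=-\int_0^\lambda\sigma e^{\tau L}\,d\tau .
\end{equation}
A solution of \eqref{idea} can be written down. If
$A\varphi_n=\lambda_n\varphi_n$, $B=\sum b_n\varphi_n$, and states are written
as $u=\sum x_nb_n\varphi_n$, it is
\begin{equation}\label{L}
(Lx)_p=\sum_{n\neq p}\frac{x_n-x_p}{\lambda_n-\lambda_p},
\qquad \sigma(x)=\sum_nx_n .
\end{equation}
The only estimate needed is the boundedness of $L$.

\subsection{Statement of the main results}
For simple eigenvalues, the result is the following. The spaces $\HH^r$ and
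the condition $\mathcal P(\alpha)$ are defined in Section~\ref{sec:not}.

\begin{thm}[{\cite[Theorem 1.1]{GHXZ}}]\label{thm:intro}
Let $A$ be skew-adjoint, with simple eigenvalues satisfying
$\mathcal P(\alpha)$ for some $\alpha>1$, and let $|b_n|\sim1$. For every
$\lambda>0$ there are $K\in\LL(\HH^{\alpha/2};\C)$ and an operator $T$ such
that, for all $r\in(1/2-\alpha,\alpha-1/2)$, $T$ is an isomorphism of $\HH^r$
mapping \eqref{closed} to \eqref{target}. In these spaces \eqref{closed} is
well posed and exponentially stable with rate $\lambda$.
\end{thm}

We prove it in the most general form given in \cite{GHXZ}, which allows
multiple eigenvalues and control operators of other regularities
(Theorem~\ref{thm:main}). The application to water waves is
Corollary~\ref{cor:ww}.

\subsection{Related works on the backstepping with a Fredholm transform}
The proof in \cite{GHXZ} shows that the vectors
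$(A-\lambda_n-\lambda)^{-1}B$ form a Riesz basis, using compactness, duality
and a holomorphic function argument. It then bounds the feedback coefficients
by an iteration whose length depends on $\alpha$, and inverts $T$ by a second
Fredholm argument. Hayat and Loko \cite{HL} extended the theorem to operators
with a Riesz basis of eigenvectors and to more general $B$.

The closest work, and the most direct earlier proof known to us, is that of
Gagnon, Hayat, Marx, Xiang and Zhang \cite{GHMXZ}. They dispense with
compactness by recognizing a Cauchy matrix in the condition $TB=B$. They extend
the inversion formula for finite Cauchy matrices to infinite ones, and estimate
the resulting sums and products to bound the feedback coefficients from above
and below. None of these steps is needed here. On the other hand, they obtain
the sharp cost $e^{c\lambda^{1/\alpha}}$ for suitable $\lambda$, whereas
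\eqref{TK} directly gives only $e^{c\lambda}$.

The Gramian method \cite{Komornik,Urquiza} gives rapid stabilization in the
space where the system is exactly controllable, by inverting an operator whose
coercivity is an observability inequality. Its relation to backstepping is
noted in \cite[Remark 1.1]{Zhang}. A general equivalence between the two
methods and spectral assignment is due to Gagnon and Zhang; we know that work
only through the account in \cite[Section 1.5]{MK}.

\subsection{Related works on the operator $L$}
The matrix of $L$ is classical. In dimension $N$ its transpose is Calogero's
matrix \cite{Calogero}, which represents $d/dz$ on polynomials of degree less
than $N$ in the basis $\prod_{p\ne n}(z-\lambda_p)$. The first identity in
\eqref{idea} is the rank-one commutation relation of Calogero--Moser theory
\cite{KKS}. In infinite dimension the off-diagonal part of $L$ is, up to a
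constant factor, Galapon's time operator \cite{Galapon}, whose boundedness on
$\ell^2$ under a gap condition was proved in \cite{AM}. Integrating a
commutation relation is the usual way to derive the Weyl relations. To our
knowledge, what is new is the use of $L$ to solve the backstepping equations
through \eqref{TK}. No result of the works cited above is used in the proof.

\subsection{Outline of the paper}
Section~\ref{sec:main} states the general theorem and
Section~\ref{sec:strategy} reduces it to a statement about sequences. That
statement is proved in Sections~\ref{sec:L}--\ref{sec:wp}.
Section~\ref{sec:ww} treats the water waves. Appendix~\ref{app}, which the
proof does not use, shows that \eqref{TK} is the same pair as in \cite{GHXZ}
and recovers its other main properties.

\subsection{Notations and spaces}\label{sec:not}
We write $a\lesssim b$ if $a\le Cb$ with $C$ independent of the indices and
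vectors involved, and $a\sim b$ if $a\lesssim b\lesssim a$.

The setting is that of \cite{GHXZ}. The operator $A$ is skew-adjoint on a
complex Hilbert space $H=H_1\oplus\dots\oplus H_m$. Each block $H_j$ has an
orthonormal basis $(\varphi^j_n)_{n\in\II_j}$ of eigenvectors of $A$, with
pairwise distinct eigenvalues $\lambda^j_n\in i\R$. The set $\II_j$ is either
$\N^*$ or $\{1,\dots,N_j\}$, and we call the block infinite or finite
accordingly. For $s\in\R$ and $\vec s\in\R^m$, let
\[
\HH^s_j=\Big\{\sum_nu_n\varphi_n^j:\ \sum_nn^{2s}|u_n|^2<\infty\Big\},
\qquad
\HH^{\vec s}=\HH_1^{s_1}\oplus\dots\oplus\HH_m^{s_m},
\]
with the natural norms, and let $\HH^s=\HH^{(s,\dots,s)}$. The operator $A$
acts diagonally on these spaces. A sequence $(\lambda_n)$ satisfies
$\mathcal P(\alpha)$ if
\begin{equation}\label{P}
1+|\lambda_n|\sim n^\alpha,\qquad
|\lambda_p-\lambda_n|\gtrsim|p-n|\,n^{\alpha-1}\quad\text{for all }p,n .
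\end{equation}

\section{Main results}\label{sec:main}

There is one scalar control for each block: $Bw=\sum_jw_jB_j$ for $w\in\C^m$,
where $B_j=\sum_nb_n^j\varphi_n^j$.

\begin{hyp}\label{A1}
On each infinite block, $(\lambda^j_n)_n$ satisfies $\mathcal P(\alpha_j)$ for
some $\alpha_j>1$.
\end{hyp}

\begin{hyp}\label{A2}
All the $b^j_n$ are nonzero. On each infinite block,
$|b_n^j|\sim n^{-\beta_j}$ for some $\beta_j\in\R$.
\end{hyp}

On a finite block the same estimates hold for any $\alpha_j>1$ and any
$\beta_j$, so we fix these arbitrarily. The spaces $\HH^s_j$ of a finite block
all coincide.

\begin{thm}\label{thm:main}
Let Assumptions \ref{A1} and \ref{A2} hold and let $\lambda>0$. Define $T$ and
$K$ on each block by \eqref{TK}--\eqref{L}. Let $\vec r,\vec s\in\R^m$ satisfy,
on each infinite block,
\[
\tfrac12-\alpha_j<r_j<\alpha_j-\tfrac12,\qquad
\tfrac12<s_j<\alpha_j-\tfrac12 .
\]
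\begin{enumerate}
\item[(i)] $T$ is an isomorphism of $\HH^{\vec\beta+\vec r}$, and $K$ is
bounded from $\HH^{\vec\beta+\vec s}$ to $\C^m$. In particular
$K\in\LL(\HH^{\vec\beta+\vec\alpha/2};\C^m)$.
\item[(ii)] $TB=B$, and $T(A+BK)=(A-\lambda I)T$ in
$\LL(\HH^{\vec\beta+\vec s};\HH^{\vec\beta+\vec s-\vec\alpha})$.
\item[(iii)] Give $A+BK$ the domain consisting of those
$u\in\HH^{\vec\beta+\vec r}$ for which $Ku$ is defined by {\rm(i)}, for some
$\vec s$, and $(A+BK)u\in\HH^{\vec\beta+\vec r}$. Then $A+BK$ generates the
strongly continuous semigroup $T^{-1}e^{t(A-\lambda I)}T$ on
$\HH^{\vec\beta+\vec r}$. Hence $T$ maps the solutions of \eqref{closed} onto
those of \eqref{target}, and
\[
\|u(t)\|_{\HH^{\vec\beta+\vec r}}\le
Ce^{-\lambda t}\|u(0)\|_{\HH^{\vec\beta+\vec r}},\qquad t\ge0 .
\]
\end{enumerate}
\end{thm}

The pair $(T,K)$ does not depend on $\vec r$ or $\vec s$.
Theorem~\ref{thm:main} contains \cite[Theorem 2.7]{GHXZ}; stability in $H$ is
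the case $\vec r=-\vec\beta$, allowed when $|\beta_j|<\alpha_j-1/2$ on the
infinite blocks. Taking $\vec\beta=0$ and $r_1=\dots=r_m$ gives
\cite[Theorem 2.5]{GHXZ}, and taking also $m=1$ gives
Theorem~\ref{thm:intro}.

\section{Strategy and outline}\label{sec:strategy}

The operators $A$, $BK$ and $T$ are block diagonal, so it is enough to treat
one block, finite or infinite. We drop the index $j$. Let $\ell^2_r$ be the
space of sequences on $\II$ with
$\|x\|_r^2=\sum n^{2r}|x_n|^2<\infty$. By Assumption~\ref{A2}, the map
$x\mapsto\sum x_nb_n\varphi_n$ is an isomorphism from $\ell^2_r$ onto
$\HH^{\beta+r}$ for every $r$. In these coordinates
\[
(Ax)_n=\lambda_nx_n,\qquad B=\one:=(1,1,\dots).
\]
Theorem~\ref{thm:main} therefore reduces to the following statement.

\begin{prop}\label{prop:block}
Let $(\lambda_n)_{n\in\II}\subset i\R$ satisfy $\mathcal P(\alpha)$ with
$\alpha>1$. Let $\lambda>0$, $|r|<\alpha-1/2$ and $1/2<s<\alpha-1/2$, and
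define $T,K$ by \eqref{TK}--\eqref{L}.
\begin{enumerate}
\item[(i)] $T$ is an isomorphism of $\ell^2_r$, and $K\in\LL(\ell^2_s;\C)$.
\item[(ii)] $T\one=\one$, and $T(A+\one K)=(A-\lambda I)T$ in
$\LL(\ell^2_s;\ell^2_{s-\alpha})$.
\item[(iii)] The semigroup $T^{-1}e^{t(A-\lambda I)}T$ on $\ell^2_r$ has norm
at most $Ce^{-\lambda t}$. Its generator is $A+\one K$, with domain
\[
D_r=\Big\{x\in\ell^2_r\cap\textstyle\bigcup_{s'>1/2}\ell^2_{s'}:\
(A+\one K)x\in\ell^2_r\Big\}.
\]
\end{enumerate}
\end{prop}

We (1) bound $L$, (2) check \eqref{idea}, (3) exponentiate, and (4) identify
the generator. The range of $s$ is chosen so that
\begin{equation}\label{range}
|s|,\ |s-\alpha|<\alpha-\tfrac12,\qquad
\sigma\in\LL(\ell^2_s;\C),\qquad \one\in\ell^2_{s-\alpha}.
\end{equation}
The last two facts follow from $s>1/2$ (by Cauchy--Schwarz) and from
$s-\alpha<-1/2$. Also, \eqref{P} gives
$A\in\LL(\ell^2_s;\ell^2_{s-\alpha})$ and, by symmetry in $p$ and $n$,
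\begin{equation}\label{gap}
|\lambda_p-\lambda_n|\gtrsim|p-n|\max(p,n)^{\alpha-1}\ge|p-n|^\alpha .
\end{equation}

\section{The commutator method}\label{sec:L}

\subsection{Step (1): boundedness of $L$}
The following estimate is of a standard kind. It plays the role of
\cite[Lemma 4.7]{GHXZ}.

\begin{lem}\label{lem:bound}
Let $\alpha>1$ and $|r|<\alpha-1/2$. A matrix with
$|a_{pn}|\lesssim(1+|p-n|)^{-\alpha}$ defines a bounded operator on
$\ell^2_r$, and the series $\sum_na_{pn}x_n$ converge absolutely for
$x\in\ell^2_r$.
\end{lem}

\begin{proof}
It suffices to show that the matrix $(p/n)^r|a_{pn}|$ is bounded on $\ell^2$.
Choose $\rho$ with $\max(|r|,1/2)<\rho<\alpha-1/2$, and put $d=1+|p-n|$ and
$k=\min(p,n)$. Then $(p/n)^r\le(1+d/k)^\rho\lesssim1+d^\rho k^{-\rho}$, so
\[
(p/n)^r|a_{pn}|\lesssim d^{-\alpha}+d^{-(\alpha-\rho)}k^{-\rho}.
\]
The first term is the kernel of a convolution with a sequence in
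$\ell^1(\Z)$, since $\alpha>1$. The second is square summable in $(p,n)$,
since $\alpha-\rho>1/2$, $\rho>1/2$, and each $(d,k)$ comes from at most two
pairs $(p,n)$. Both are therefore bounded on $\ell^2$.
\end{proof}

The entries of $L$ are $L_{pn}=(\lambda_n-\lambda_p)^{-1}$ for $n\ne p$, and
$L_{pp}=-\sum_{n\ne p}L_{pn}$. By \eqref{gap} we have
$|L_{pn}|\lesssim|p-n|^{-\alpha}$ for $n\neq p$, and hence
$|L_{pp}|\lesssim1$. Lemma~\ref{lem:bound} gives
\begin{equation}\label{Lbounded}
L\in\LL(\ell^2_r)\qquad\text{for all }|r|<\alpha-\tfrac12 .
\end{equation}

\subsection{Step (2): the commutator identity}
By \eqref{range} and \eqref{Lbounded}, $L$ is bounded on both $\ell^2_s$ and
$\ell^2_{s-\alpha}$.

\begin{lem}\label{lem:comm}
We have $L\one=0$ in $\ell^2_{s-\alpha}$, and $AL-LA=I-\one\sigma$ in
$\LL(\ell^2_s;\ell^2_{s-\alpha})$.
\end{lem}

\begin{proof}
The first identity is clear from \eqref{L}. For $x\in\ell^2_s$, the series
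defining $Lx$ and $LAx$ converge absolutely, and
\[
(ALx-LAx)_p
=\sum_{n\ne p}
\frac{\lambda_p(x_n-x_p)-(\lambda_nx_n-\lambda_px_p)}{\lambda_n-\lambda_p}
=-\sum_{n\ne p}x_n=x_p-\sigma(x).\qedhere
\]
\end{proof}

\section{Construction of the isomorphism-feedback pair}\label{sec:pair}

\begin{proof}[Step (3): proof of Proposition \ref{prop:block} (i) and (ii)]
By \eqref{Lbounded}, the power series $e^{\tau L}$ converges in
$\LL(\ell^2_r)$ for every $|r|<\alpha-1/2$. The sums for different $r$ agree on
the smaller space, because the inclusions are continuous. Thus
$T=e^{\lambda L}$ is an isomorphism of each of these spaces, with inverse
$e^{-\lambda L}$, and $K=-\int_0^\lambda\sigma e^{\tau L}d\tau$ is bounded on
$\ell^2_s$. This proves (i).

Since $L\one=0$, we have $e^{\tau L}\one=\one$ for all $\tau$. The map
$\tau\mapsto e^{-\tau L}Ae^{\tau L}$ is smooth with values in
$\LL(\ell^2_s;\ell^2_{s-\alpha})$, and Lemma~\ref{lem:comm} gives
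\[
\frac{d}{d\tau}\big(e^{-\tau L}Ae^{\tau L}\big)
=e^{-\tau L}(I-\one\sigma)e^{\tau L}=I-\one\,\sigma e^{\tau L}.
\]
Integration over $[0,\lambda]$ yields $T^{-1}AT=A+\lambda I+\one K$, that is,
\begin{equation}\label{conj}
A+\one K=T^{-1}(A-\lambda I)T
\qquad\text{in }\LL(\ell^2_s;\ell^2_{s-\alpha}).
\end{equation}
This proves (ii).
\end{proof}

\section{Well-posedness and stability of the closed-loop system}\label{sec:wp}

This step is a standard similarity argument, as in \cite[Section 6]{GHXZ}.

\begin{proof}[Step (4): proof of Proposition \ref{prop:block} (iii)]
The $\lambda_n$ are imaginary, so $|\lambda_n-\lambda|\sim n^\alpha$. The
diagonal operator $A-\lambda I$, with domain $\ell^2_{r+\alpha}$, generates a
strongly continuous semigroup on $\ell^2_r$ of norm $e^{-\lambda t}$. Hence
$T^{-1}e^{t(A-\lambda I)}T$ is a strongly continuous semigroup of norm at most
$\|T^{-1}\|\,\|T\|\,e^{-\lambda t}$. Its generator is $T^{-1}(A-\lambda I)T$,
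with domain $T^{-1}(\ell^2_{r+\alpha})$. In view of \eqref{conj}, it remains
to check that this domain is $D_r$.

Let $x$ belong to either set. Then $x\in\ell^2_r\cap\ell^2_s$ for some
$s\in(1/2,\alpha-1/2)$. For $D_r$ this holds by definition. For
$T^{-1}(\ell^2_{r+\alpha})$ it holds because $r+\alpha>1/2$ and $T^{-1}$
preserves $\ell^2_r$ and $\ell^2_s$. So \eqref{conj} applies to $x$. Since $T$
and $T^{-1}$ preserve $\ell^2_r$,
\[
(A+\one K)x\in\ell^2_r
\iff(A-\lambda I)Tx\in\ell^2_r
\iff Tx\in\ell^2_{r+\alpha}.
\]
The two sets are therefore equal.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Linearized water waves}\label{sec:ww}

On $\T=\R/2\pi\Z$, with gravity $g>0$ and depth $h>0$, the linearized
capillary-gravity water waves are governed by the operator
\[
\mathscr L=-i\big((g-\partial_x^2)\,|D_x|\tanh(h|D_x|)\big)^{1/2};
\]
see \cite[Section 7]{GHXZ} for the derivation.

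\begin{cor}[{\cite[Theorem 1.3]{GHXZ}}]\label{cor:ww}
Let $B_1=\sum_{n\ge1}c_n\sin nx$ and $B_2=\sum_{n\ge0}c_n'\cos nx$, with
$|c_n|\sim|c'_n|\sim1$. For every $\lambda>0$ there are
$K\in\LL(H^{3/4}(\T);\C^2)$ and an operator $T$ such that, for all
$r\in(-1,1)$, $T$ is an isomorphism of $H^r(\T)$ mapping
$\partial_tu=\mathscr Lu+BKu$ to $\partial_tv=\mathscr Lv-\lambda v$. The
closed-loop system is well posed and exponentially stable with rate $\lambda$
in these spaces.
\end{cor}

\begin{proof}
Take as blocks the odd and the even functions in $L^2(\T)$, with the
normalized bases formed by $\sin nx$ and $\cos(n-1)x$, $n\ge1$. Then
$\HH^r=H^r(\T)$. The eigenvalue at frequency $n\geq0$ is $-i\omega_n$, where
$\omega_n^2=(g+n^2)\,n\tanh(hn)$, so $1+\omega_n\sim(1+n)^{3/2}$. For
$p>n\ge0$,
\[
\omega_p^2-\omega_n^2\ge\tanh(hp)\,(p^3-n^3)\ge\tanh(h)\,(p-n)\,p^2,
\qquad \omega_p+\omega_n\lesssim p^{3/2}.
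\]
Hence $\omega_p-\omega_n\gtrsim(p-n)(1+p)^{1/2}$, and both blocks satisfy
$\mathcal P(3/2)$. Apply Theorem~\ref{thm:main} with $\vec\beta=0$.
\end{proof}

If $c'_0=0$, the same proof applies to functions of mean zero.

\section{Conclusion}

The backstepping transformations for different rates $\lambda$ belong to a
single one-parameter group, whose generator is explicit and bounded. This
accounts for both their invertibility and the condition $TB=B$. The hypothesis
$\alpha>1$ makes the rows of $L$ summable, and the value $\alpha=3/2$ plays no
special role. The argument relies on the target being a translate of $A$, and
it says nothing about $\alpha=1$.

\appendix
\section{Further properties of the pair $(T,K)$}\label{app}

We work on an infinite block, in the coordinates of
Section~\ref{sec:strategy}. Let $(\delta_n)$ be the canonical basis and put
$K_n=K\delta_n$. The properties below are known from \cite{GHXZ,GHMXZ}. We
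show how they follow from \eqref{TK}.

\begin{prop}\label{prop:more}
\leavevmode
\begin{enumerate}
\item[(a)] $T-I$ is compact on $\ell^2_r$ for $|r|<\alpha-1/2$.
\item[(b)] The entries of $T$ and $K$ are
\[
T_{pn}=\frac{-K_n}{\lambda+\lambda_n-\lambda_p},\qquad
K_n=-\lambda\prod_{p\ne n}\Big(1+\frac{\lambda}{\lambda_n-\lambda_p}\Big),
\]
and $\lambda\le|K_n|\le\lambda e^{C\lambda}$.
\item[(c)] Let $\widetilde T\in\LL(\ell^2_{-\alpha/2})$ and $\widetilde K$
satisfy \eqref{opeq}, the first equation being required only on the
$\delta_n$. Then $\widetilde T=T$ and $\widetilde K\delta_n=K_n$ for all $n$.
In particular, $(T,K)$ is the pair constructed in \cite{GHXZ}.
\item[(d)] $T$ is not bounded on $\ell^2_r$ if $|r|\ge\alpha-1/2$. If
$r\ge\alpha-1/2$, then $D_r$ is not dense in $\ell^2_r$, so $A+\one K$
generates no strongly continuous semigroup there.
\end{enumerate}
\end{prop}

\begin{proof}
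(a) For $0\le\e<\alpha-1$, the first inequality in \eqref{gap} gives
\begin{equation}\label{gain}
p^\e|L_{pn}|\lesssim(1+|p-n|)^{-(\alpha-\e)},
\end{equation}
first for $n\ne p$ and then, by summation, for $n=p$. For small $\e>0$,
Lemma~\ref{lem:bound} with exponent $\alpha-\e$ shows that $L$ maps $\ell^2_r$
boundedly into $\ell^2_{r+\e}$. So $L$ is compact on $\ell^2_r$, and so is
$e^{\lambda L}-I$.

(b) The formula for $T_{pn}$ is the $(p,n)$ entry of
$TA+\one K=(A-\lambda I)T$. As a function of $\lambda>0$, $K_n$ therefore
satisfies
\[
\frac{dK_n}{d\lambda}=-\sigma(T\delta_n)
=K_n\sum_p\frac1{\lambda+\lambda_n-\lambda_p}.
\]
The stated product converges locally uniformly in $\lambda\in\C$ by
\eqref{gap}, and solves the same linear equation. Both functions are
equivalent to $-\lambda$ as $\lambda\to0^+$, so they coincide. Each factor has
modulus between $1$ and $1+\lambda/|\lambda_n-\lambda_p|$, which gives the
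bounds.

(c) As in (b), $\widetilde T\delta_n=(\widetilde K\delta_n/K_n)\,T\delta_n$.
So $T^{-1}\widetilde T$ is a bounded diagonal operator on
$\ell^2_{-\alpha/2}$. It fixes $\one$, hence it is the identity.

(d) By (b), $|T_{n1}|\sim|T_{1n}|\sim n^{-\alpha}$. Thus
$T\delta_1\notin\ell^2_r$ if $r\ge\alpha-1/2$, and $x\mapsto(Tx)_1$ is
unbounded on $\ell^2_r$ if $r\le1/2-\alpha$. Now let $r\ge\alpha-1/2$ and
$x\in D_r$. Then $Ax$ and $(A+\one K)x$ lie in $\ell^2_{-1/2}$, while $\one$
does not. So $Kx=0$, and $D_r$ lies in the kernel of a nonzero continuous
linear form on $\ell^2_r$.
\end{proof}

\begin{remark}
Steps (1)--(3) do not use that the $\lambda_n$ are imaginary, and they need no
non-resonance condition on $\lambda$. They also apply under the hypothesis
$1\lesssim|b_n|\lesssim n^\gamma$ of \cite{HL}, where
$0\le\gamma<(\alpha-1)/2$. Indeed, in the basis $(\varphi_n)$ the entries of
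$L$ are $b_pL_{pn}/b_n$. By \eqref{gain} with $\e=\gamma$ and
Lemma~\ref{lem:bound}, $L$ is bounded on $\HH^r$ for
$|r|<\alpha-\gamma-1/2$. Steps (2) and (3) then give \eqref{opeq} in
$\LL(\HH^s;\HH^{s-\alpha})$ for $1/2+\gamma<s<\alpha-\gamma-1/2$.
\end{remark}

\end{document}
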